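# The disordered one-dimensional Wigner lattice is a glass at every disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a classical chain of charges at $T=0$, repelling as $1/R^\alpha$ with any $\alpha>0$, has no crystalline phase in a Gaussian random potential of fixed nonzero strength. All Bragg peaks vanish in the thermodynamic limit, and the plasma oscillations about the exact ground state are localized at almost every frequency. This includes the Coulomb chain in band-limited white noise, for which a transition had been reported. If the power spectrum has a power-law tail, however weak, then all but an arbitrarily small fraction of the normal modes are localized. The proofs require no independence among the entries of the dynamical matrix.

---

Whether a crystal can survive in a random environment is an old question. Dilute electrons on a line offer a simple setting for it, since their repulsion arranges them into a Wigner lattice [1] that can be treated classically. Akhanjee and Rudnick studied this lattice numerically in a band-limited white-noise potential. They reported a plasmon mobility edge [2], and then a critical disorder at which the last extended mode and the first Bragg peak disappear together [3]. They asked for which interactions $1/R^\alpha$, and in which dimensions, such a critical point exists.

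Elastic theories of pinning [4–6] predict instead that any disorder destroys order in one dimension. Rigorous forms of that argument, from Aizenman and Wehr [7] to recent work on long-range height models [8], treat lattice systems in which a random field acts directly on the ordering variable. The potential of [3] has no Fourier weight at any Bragg wave vector, so this direct coupling is absent.

On the spectral side, localization at every disorder strength for hopping $|x-y|^{-r}$ was proved by Jakšić and Molchanov for $r>8$ [9], and by Jiang and Shi for $r>3/2$ [10]. Both theorems require independent site energies. Each entry of a dynamical matrix, however, depends on the entire potential through a nonconvex minimization. The modes of pinned chains have been studied by approximate and numerical methods [11,12], and we know of no proof that they are localized throughout the spectrum.

In this letter we answer the question of [3] in one dimension: the critical disorder is zero for every $\alpha>0$. The potential opens rare voids in the chain, which act like the barriers of Simon and Spencer [13]. We combine them with three new ingredients: a multiscale induction in which recurrence replaces independence, a spectral averaging that leaves the ground state fixed, and a rigidity theorem for low-energy configurations.

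A configuration $Y$ consists of $L$ distinct points on a ring of length $L$, and $|y|$ denotes distance along the ring. Its energy is
$$H_V(Y)=\sum_{\{y,y'\}\subset Y}\phi(y-y')+\sum_{y\in Y}V(y),\qquad \phi(y)=\Big|\frac L\pi\sin\frac{\pi y}{L}\Big|^{-\alpha}.$$
Differentiation gives, uniformly in $L$,
$$|y|^{-\alpha}\le\phi\le C|y|^{-\alpha},\qquad|\phi'|\le C|y|^{-1-\alpha},\qquad0<\phi''\le C|y|^{-2-\alpha}.\tag1$$
The potential is filtered white noise,
$$V(y)=\int F(y-z)\,\mathcal W(dz),\qquad F(y)=\frac1L\sum_{k\in2\pi\mathbb Z/L}\sqrt{f(k)}\,e^{iky}.$$
We assume throughout that the power spectrum $f$ is even, piecewise continuous, at most $C(1+|k|)^{-8}$, and bounded below by a positive constant on some interval $|k|\le k_0$. We call $f$ *broad* if also $f(k)\ge c(1+|k|)^{-r}$ for some $c,r>0$.

Rescaled to unit density, the model of [3] has $\alpha=1$ and $f=\epsilon^2\mathbf 1_{|k|\le\pi/2}$, up to an irrelevant constant mode. Here $\epsilon^2=1/(2\kappa^2L)$ in terms of the coupling ratio $\kappa$ defined there. We take $L\to\infty$ at fixed $f$, which fixes the disorder relative to the repulsion between neighbours. Holding $\kappa$ fixed would switch the disorder off as $L$ grows, and we make no claim about that limit.

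Let $X$ be a minimizer of $H_V$, chosen as any measurable function of $V$. The plasma modes are the eigenvectors, with eigenvalues $E=m_e\omega^2$, of the dynamical matrix
$$D_{xx'}=-\phi''(x-x')\quad(x\ne x'),\qquad D_{xx}=\sum_{x'\neq x}\phi''(x-x')+V''(x),\qquad x,x'\in X.$$
We say that $\psi\in\mathbb R^X$ is *$K$-localized at $a$* if
$$\sum_{|x-a|>r}|\psi(x)|\le Kr^{-\alpha/8}\|\psi\|_2\quad\text{for all }r\ge1.$$
For fixed $K$, such a vector has root-mean-square width $o(L)$.

**Theorem 1.** Let $\alpha>0$ and $\delta>0$.

(a) Draw $a$ uniformly from the ring and $E$ uniformly from a bounded interval $\mathcal I$, independently of each other and of $V$. There is $K$ such that, for all large $L$, the following has probability at least $1-\delta$: every $\psi$ that satisfies $(D\psi)(x)=E\psi(x)$ whenever $|x-a|>1$ is $K$-localized at $a$.

(b) If $f$ is broad, there is $K$ such that, for all large $L$, the expected fraction of the $L$ normal modes that are not $K$-localized at any point is at most $\delta$.

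Part (a) holds with any real diagonal determined by $V$. It therefore also covers the matrix written in [3], which omits $V''$.

Crystalline order is measured by $S_k(Y)=L^{-1}\sum_{y\in Y}e^{iky}$, with $k\in2\pi\mathbb Z/L$. To compare $Y$ with $X$, let $u$ be a right-continuous integer-valued function on the ring that jumps by $+1$ on $Y\setminus X$ and by $-1$ on $X\setminus Y$. Put
$$d(X,Y)=\frac1L\int da\int_0^1\!\!\int_0^1|u(a+y)-u(a+y')|\,dy\,dy'.$$

**Theorem 2.** Let $\alpha>0$.

(a) For every $\delta>0$ there is $\gamma>0$ such that, for all large $L$, with probability at least $1-\delta$, every $Y$ with $H_V(Y)\le H_V(X)+\gamma L$ has $d(X,Y)\le\delta$.

(b) For all $0<k_-<k_+<\infty$,
$$\lim_{L\to\infty}\mathbb E\max_{k_-\le|k|\le k_+}|S_k(X)|=0.$$

Part (a) is an asymptotic essential uniqueness property in the sense of Aldous [14]. It says that the chain cannot slide.

We first fix notation. Constants do not depend on $L$, and *tight* means bounded in probability uniformly in $L$. The point $a$ is always uniform and independent of $V$. We write $Y[e]=\sum_{y\in Y}e(y)$ and set
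$$\sigma=1+\frac\alpha2,\qquad \frac1s=1+\frac\alpha4,\qquad p=s\sigma>1,\qquad\beta=\sigma-\frac1s=\frac\alpha4.$$

Three standard facts will be used.

(i) Let $\|e\|_f^2=L^{-1}\sum_k|\hat e(k)|^2/f(k)$ be finite. By the Cameron–Martin theorem, the law of $V+e$ has a positive density $\pi_e$ relative to that of $V$, and $\mathbb E\,\pi_e\pi_{e'}=\exp\langle e,e'\rangle_f$. The two laws are within $C\|e\|_f$ in total variation.

(ii) By Sobolev's inequality, a centred Gaussian process $U$ on a unit interval obeys $\mathbb E\sup|U|^q\le C_q\sup(\operatorname{Var}U+\operatorname{Var}U')^{q/2}$. This applies to $V$ and $V''$.

(iii) Let $r_j(z)$ be the distance from $z$ to its $j$th nearest charge, and let $M(z)=\max_j j/r_j(z)$. The Hardy–Littlewood inequality gives $\mathbb P(M(a)>t)\le C/t$. At most $Mr$ charges lie within distance $r$ of $z$, so for $q>1$,
$$\sum_x|x-z|^{-q}\le CM^q,\qquad\sum_{|x-z|\ge r}|x-z|^{-q}\le CMr^{1-q}.\tag2$$

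Convolve $(1+|y|)^{-p}$ with a nonzero, nonnegative Schwartz function whose Fourier transform is supported in $[-k_0,k_0]$, and normalize the integral to one. Call the result $b$, and let $b_z$ be its periodization centred at $z$. Then $b_z(y)$ is comparable to $(1+|y-z|)^{-p}$, and $\|b_z\|_f\le C$.

**Lemma 1 (voids).** For all $\eta,\delta>0$ there is $\ell$ such that, for large $L$, with probability at least $1-\delta$ the arc $[a,a+\ell]$ contains a point $z$ with $\sum_{x\in X}|x-z|^{-p}\le\eta$. In particular, every charge is at distance at least $\eta^{-1/p}$ from $z$.

*Proof.* We add a barrier at a random place and show that this barely changes the law of the potential. Take $z$ uniform in $[a,a+\ell]$, choose $t\ge1$ with $\mathbb P(M(z)>t)\le\delta/4$, and suppose $M(z)\le t$.

For $r\ge1$, form $Y$ by moving the at most $tr$ charges within $r$ of $z$ into $[z+r,z+2r]$. Move them one at a time, each to a point at least $1/(10t)$ from all other charges. There is room, since the excluded length is at most $8r/10$. By (2), $Y[b_z]\le Ctr^{1-p}$.

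Each new interaction with a charge within $4r$ of $z$ is at most $Ct^\alpha$. The interaction with a more distant charge $x$ changes by at most $Cr|x-z|^{-1-\alpha}$, which is summable by (2). Together with (ii), this gives $H_V(Y)\le H_V(X)+Q$ with probability at least $1-\delta/2$, for a constant $Q(t,r,\delta)$.

The ground state $X'$ of $V+hb_z$ then satisfies $X'[b_z]\le Y[b_z]+Q/h$. Take $r$ and then $h$ large, independently of $\ell$, so that this forces $\sum_{x\in X'}|x-z|^{-p}\le\eta$. The asserted event thus has probability at least $1-\delta/2$ for the potential $V+hb_z$.

The function $\Gamma(z-z')=\langle b_z,b_{z'}\rangle_f$ is bounded, and $\int\Gamma^2\le C$ by Parseval's identity. Given $a$, the density of the law of $V+hb_z$ relative to that of $V$ has variance
$$\ell^{-2}\int_0^\ell\!\!\int_0^\ell\big(e^{h^2\Gamma(z-z')}-1\big)\,dz\,dz'\le C_h\ell^{-1/2}.$$
For large $\ell$ the two laws are within $\delta/2$ in total variation. ∎

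**Lemma 2.** There is a random variable $Z$ with $\mathbb EZ\le C$ such that every $Y$ with $H_V(Y)\le H_V(X)+L$ satisfies
$$\sum_id_i^{-\alpha}+\sum_cN_c^{1+\alpha}\le ZL.$$
Here $d_i$ are the spacings of $Y$, and $N_c$ is the number of its charges in the unit cell $c$.

*Proof.* By Jensen's inequality, the total interaction between $m$th neighbours is smallest for equal spacing. Use this for all but nearest neighbours and compare $Y$ with the lattice. With $v_c=\sup_c|V|$, we get
$$\sum_id_i^{-\alpha}\le CL+\sum_c(N_c+1)v_c.$$
Jensen's inequality within each cell gives $\sum_id_i^{-\alpha}\ge\sum_c(N_c-1)_+^{1+\alpha}$. Young's inequality yields the claim with $Z=C+CL^{-1}\sum_cv_c^{1+1/\alpha}$. ∎

We now turn to the plasma modes, using fractional moments [15] in a multiscale scheme [16]. For an arc $J$, let $D_J$ be the restriction of $D$ to the charges in $J$, and let $G_J=(D_J-E)^{-1}$. We ignore the null events that $E$ is an eigenvalue of some $D_J$ or that a charge lies on one of the grids below. Put $w_z(x)=|x-z|^{-\sigma}$, let $w_{\partial J}$ be the sum of these weights over the two ends of $J$, and write
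$$[v,v']_J=\sum_{x,x'\in J}v(x)\,|G_J(x,x')|\,v'(x').$$

The shortest path from $x\in J$ to $x'\notin J$ passes an end of $J$, so $|D_{xx'}|\le Cw_{\partial J}(x)w_{\partial J}(x')$. Hence, if $(D-E)\psi=0$ on $J$, then for $v\ge0$,
$$\sum_{x\in J}v(x)|\psi(x)|\le C[v,w_{\partial J}]_J\sum_{x\in X}w_{\partial J}(x)|\psi(x)|.\tag3$$
For arcs $J\subset I$, the resolvent identity similarly gives
$$[w_y,w_{\partial I}]_I\le C[w_y,w_{\partial J}]_J\,[w_{\partial J},w_{\partial I}]_I+[w_y,w_{\partial I}]_J+[w_y\mathbf 1_{J^c},w_{\partial I}]_I.\tag4$$

Boole's identity [17] states that, for $m_j>0$, the set where $|\sum_jm_j/(E_j-E)|>t$ has measure $2\sum_jm_j/t$. Splitting the spectral representation by sign, we find that $|G_J(x,x')|>t$ on a set of measure at most $4/t$. Since $s<1$,
$$\int_{\mathcal I}[v,v']_J^s\,dE\le C\sum_Jv^s\sum_Jv'^s.\tag5$$

Suppose that $z$, $z'$ and $J$ have fixed positions relative to $a$, and that $\ell,\Lambda\ge1$. Then each of the bounds
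$$\begin{gathered}[w_z,w_{z'}]_J\le\Lambda,\qquad[w_z\mathbf 1_{|\cdot-z|\ge\ell},w_{z'}]_J\le\Lambda\ell^{-\beta},\\ [1,w_{z'}]_J\le\Lambda|J|^{1/s},\qquad\max_Xw_z\le\Lambda\end{gathered}\tag6$$
fails with probability at most $C\Lambda^{-c}$. Indeed, outside an event of that probability, $M$ is at most a small power of $\Lambda$ at $z$, $z'$ and the ends of $J$. Now apply (2), (5) and Markov's inequality.

*Proof of Theorem 1(a).* Fix $\nu=\lceil3\sigma/\beta\rceil$. Given a large even integer $q_0$, a small $\tau$ and a large $\ell_0$, define
$$q_n=2^nq_0,\qquad\ell_{n+1}=q_n\ell_n,\qquad\Lambda_n=q_n^{C_1},\qquad\tau_n=\max\{\ell_n^{-\beta/2},\tau^{(3/2)^n}\}.$$
Let $n_*$ be the last index with $\ell_n\le L/4$.

The *$n$-grid* of a point $y$ is $\{y+j\ell_n:|j|\le q_n^3\}$. Call $y$ *$n$-regular* if (6) holds with $\ell=\ell_n$ and $\Lambda=\Lambda_n$ whenever $z$, $z'$ and the ends of $J$ lie on this grid. For $C_1$ large, a union bound shows that $a$ fails to be $n$-regular with probability at most $C/q_n$.

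Put $g_n(y)=[w_y,w_{\partial J}]_J$ with $J=(y-\ell_n,y+\ell_n)$, and let $\mathcal G_0=\{y:g_0(y)\le\tau\}$. Let $\mathcal G_{n+1}$ consist of the $n$-regular points $y\in\mathcal G_n$ for which each of the two sets $\{y\pm2j\ell_n:1\le j<q_n/2\}$ contains at least $2\nu+1$ points of $\mathcal G_n$.

*Step 1: most points belong to $\mathcal G_{n_*}$.* Take $\ell_0=4\ell$ and $I=(a-\ell_0,a+\ell_0)$. By Lemma 1, with high probability we can choose $J$ with ends in $[a-2\ell,a-\ell]$ and $[a+\ell,a+2\ell]$ so that $\sum w_{\partial J}^s\le2\eta$. This choice does not depend on $E$. By (2), both $\sum_Jw_{\partial I}^s$ and $\sum_{J^c}w_a^s$ are at most $\ell^{1-p}$ times a tight variable. So (5) makes every term on the right of (4), with $y=a$, small in probability. Thus $\mathbb P(a\notin\mathcal G_0)$ is as small as we wish once $\ell_0$ is large.

Next let $m=q_n/2-1$, and consider any zero–one sequence. Among $m$ consecutive indices, at most $2\nu+1$ can carry a one that is followed by fewer than $2\nu+1$ ones in the next $m$ places. Otherwise the first such index would have enough successors. Apply this to the stationary sequences $\mathbf 1_{\mathcal G_n}(a\pm2j\ell_n)$ to obtain
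$$\mathbb P(a\in\mathcal G_n\setminus\mathcal G_{n+1})\le C/q_n.$$
This recurrence bound is what replaces independence.

Choose $q_0$ so that these probabilities sum to at most $\delta/4$. Since $\log\Lambda_n$ grows linearly, while $\log\ell_n$ and $\log(1/\tau_n)$ grow quadratically, we can then choose $\tau$ and $\ell_0$ so that $\mathbb P(a\notin\mathcal G_0)\le\delta/4$ and
$$C_2\Lambda_n^3\le\tau_n^{-1/2},\qquad q_n\le\ell_n^{1/2}\qquad\text{for all }n.\tag7$$
Here $C_2$ is any prescribed large constant. In particular, $\tau_{n+1}\ge\tau_n^{3/2}$.

*Step 2: a chain inequality.* Work on the $n$-grid of an $n$-regular point. Suppose that a grid point $y$ is flanked by $m$ grid points on each side, that these $2m+1$ points are at least $2\ell_n$ apart, and that $g_n\le\tau_n$ at each. Let $J_*$ be the arc between the outermost two. For a function $\Phi\ge0$, write $\Phi(\partial J)$ for its sum over the ends of $J$. Assume that
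$$\Phi(z)\le C[w_z,w_{\partial J}]_J\,\Phi(\partial J)+\rho\tag8$$
for all grid arcs $J\subset J_*$ and all grid points $z$ interior to $J$. Then
$$\Phi(y)\le(C\Lambda_n\tau_n)^m\,\Phi(\partial J_*)+C\rho.\tag9$$

To see this, take $z$ to be $y$ or a member of the $j$th flanking pair, $j<m$. Apply (8) on $(z-\ell_n,z+\ell_n)$. Then apply it at $z\pm\ell_n$, on the arc $J$ bounded by the next pair outwards. This gives $\Phi(z)\le C\Lambda_n\tau_n\Phi(\partial J)+C\rho$. Iterate, using (7) to sum the remainders.

*Step 3: $g_n\le\tau_n$ on $\mathcal G_n$ for $n\le n_*$.* This holds for $n=0$. Assume it for $n$, and take $y\in\mathcal G_{n+1}$. Put $I=(y-\ell_{n+1},y+\ell_{n+1})$ and $\Phi(z)=[w_z,w_{\partial I}]_I$. By (4) and (6), inequality (8) holds with $\rho=4\Lambda_n\ell_n^{-\beta}$, and $\Phi\le2\Lambda_n$ on the grid. Then (9) with $m=2$ gives
$$g_{n+1}(y)=\Phi(y)\le C\Lambda_n^3\tau_n^2\le\tau_n^{3/2}\le\tau_{n+1}.$$

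*Step 4: decay of solutions.* Let $a\in\mathcal G_{n_*}$, let $\psi$ be as in the theorem, and put $\Phi(z)=\sum_xw_z(x)|\psi(x)|$. On arcs of the $n$-grid of $a$ that avoid $[a-1,a+1]$, inequality (3) gives (8) with $\rho=\ell_n^{-\sigma}\|\psi\|_1$. Also $\Phi\le\Lambda_n\|\psi\|_1$ on this grid.

For $n<n_*$, let $y_n^\pm$ be the middle one of $2\nu+1$ points of $\mathcal G_n$ supplied by the definition of $\mathcal G_{n+1}$ on the corresponding side of $a$. For large $n$ we have $\tau_n=\ell_n^{-\beta/2}$, $\Lambda_n=\ell_n^{o(1)}$ and $\ell_{n+2}=\ell_n^{1+o(1)}$. So (9) with $m=\nu$ gives
$$\Phi(y_n^\pm)\le C\ell_n^{-\sigma}\|\psi\|_1$$
for $n\ge n_1$, where $n_1$ does not depend on $L$.

Let $J$ be the arc between $y_n^\pm$ and $y_{n+1}^\pm$. For $n=n_*-1$, take instead the arc between $y_n^+$ and $y_n^-$ that avoids $a$. In either case $|J|\le4\ell_{n+2}$, and the ends of $J$ lie on the $n$-grid. By (3) and (6), after increasing $n_1$,
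$$\sum_J|\psi|\le C\Lambda_n\ell_{n+2}^{1/s}\ell_n^{-\sigma}\|\psi\|_1\le\ell_{n+2}^{-\beta/2}\|\psi\|_1.$$
The arcs of index at least $n$ cover all charges with $|x-a|>\ell_{n+1}$. Summing, we obtain
$$\sum_{|x-a|>r}|\psi(x)|\le Cr^{-\beta/2}\|\psi\|_1\qquad(r\ge\ell_{n_1+1}).$$
Fix $r_0$ for which the prefactor is at most $1/2$. Then $\|\psi\|_1\le2\sqrt{M(a)r_0}\,\|\psi\|_2$. Since $M(a)$ is tight and $\beta/2=\alpha/8$, the claim follows. ∎

To pass from typical frequencies to eigenmodes we use the spectral averaging identity of Simon and Wolff [18]. If $\mu_x^t$ is the spectral measure at $x$ of $D+t\delta_x\delta_x^{\mathsf T}$, then $\int\mu_x^t(B)\,dt=|B|$ for Borel sets $B$. The difficulty is to vary $D_{xx}$ without moving the charges.

*Proof of Theorem 1(b).* For broad $f$ the ground state is almost surely unique. Indeed, for each trigonometric function $e$, the concave function $t\mapsto\min H_{V+te}$ is differentiable almost everywhere. By (i) it is almost surely differentiable at $0$, and then all ground states share the value $Y[e]$.

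Fix $h<1/2$. Let $\mathcal A$ be the event that the ground state is unique, has exactly one charge $x_a$ within $2h$ of $a$, and has $|x_a-a|\le h$. Let $B$ be the set of energies at which the conclusion of part (a) fails for a given $K$. It depends only on $a$, on $X$, and on the rows of $D$ outside $[a-1,a+1]$.

A mode that is not $K$-localized anywhere has its eigenvalue in $B$ for every $a$. The number of such modes is the sum of their squared amplitudes over all charges. By Lemma 2, the expected fraction of charges with a neighbour within $3h$ is at most $Ch^\alpha$. Every other charge equals $x_a$ on a set of points $a$ of measure $2h$ on which $\mathcal A$ holds. The expected fraction of such modes is therefore at most
$$Ch^\alpha+\frac1{2h}\,\mathbb E\big[\mathbf 1_{\mathcal A}\,\mu_{x_a}^0(B)\big].\tag{10}$$
On $\mathcal A$, the second moment $\sum_{x'}D_{x_ax'}^2$ of $\mu^0_{x_a}$ is tight, by (1), (2) and (ii). So we may replace $B$ by $B'=B\cap\mathcal I$, with an error that is uniformly small for a large interval $\mathcal I$.

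Let $0\le\chi\le1$ be a smooth cutoff of fixed shape, equal to one within $h$ of $a$ and supported within $2h$ of $a$. The functions $e_j=\chi(y)(y-a)^j/j!$, $j=0,1,2$, have a bounded Gram matrix $\Sigma$ in $\langle\cdot,\cdot\rangle_f$, because $f$ is broad. Given $a$, decompose
$$V=V_\perp+\sum_jc_je_j,$$
where $c$ is independent of $V_\perp$ and has density proportional to $e^{-c\cdot\Sigma c/2}$. Fix $V_\perp$. On $\mathcal A$, put $z=x_a-a$ and define, for $0\le t\le1$,
$$\Theta_t(c)=(c_0+tz^2/2,\ c_1-tz,\ c_2+t).$$
This adds $t\chi(y)(y-x_a)^2/2$ to $V$. The added function is nonnegative and vanishes on $X$, so $X$ remains the unique ground state. The set $B$ is unchanged, and the only change in $D$ is that $D_{x_ax_a}$ increases by $t$.

Compare two points $c,c'\in\mathcal A$ with $c_2=c_2'$. On either of their ground states, the two energy functions differ by $(c_0'-c_0)+(c_1'-c_1)z$, with $z$ evaluated in that state. Minimality gives $(c_1'-c_1)(z'-z)\le0$, and uniqueness gives $z=z'$ when $c_1=c_1'$. Thus $z$ depends only on $(c_1,c_2)$, and the map $c_1\mapsto c_1-tz$ expands distances. Integrating successively in $c_0$, $c_1$ and $c_2$ shows that
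$$\int_{\mathcal A}\Psi(\Theta_tc)\,dc\le\int_{\mathbb R^3}\Psi(c)\,dc\qquad\text{for }\Psi\ge0.$$

The vector $\Sigma c$ has covariance $\Sigma$ and is therefore tight. On $\{|\Sigma c|\le R\}$, the Gaussian density at $c$ is at most $C_{h,R}$ times its value at $\Theta_tc$. Hence
$$\mathbb E\big[\mathbf 1_{\mathcal A}\mathbf 1_{|\Sigma c|\le R}\,\mu^0_{x_a}(B')\big]\le C_{h,R}\,\mathbb E\Big[\mathbf 1_{\mathcal A}\int_0^1\mu_{x_a}^{-t}(B')\,dt\Big]\le C_{h,R}\,\mathbb E|B'|.$$
By part (a), $\mathbb E|B'|$ is small when $K$ is large. Choosing $h$, then $\mathcal I$ and $R$, and finally $K$ makes (10) smaller than $\delta$. ∎

We next consider the structure of the chain. Call a set $A$ *admissible* if it is a finite union of arcs $[y,x)$ with disjoint closures, where $y\notin X$ and $x\in X$. Let $X^A$ be obtained by moving the charge at each $x$ to the corresponding $y$, and put
$$\Delta(A)=H_V(X^A)-H_V(X)\ge0.$$
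The counting measure of $X^A$ is that of $X$ plus $d\mathbf 1_A$. With the convention $\phi(0)=0$, the energy is a quadratic polynomial in the counting measure. For finite unions of arcs $A,A'$ with disjoint closures, integration by parts gives
$$\iint\phi(y-y')\,d\mathbf 1_A(y)\,d\mathbf 1_{A'}(y')=-\int_A\!\int_{A'}\phi''(y-y')\,dy\,dy'\le0.\tag{11}$$

For any $Y$, the nontrivial level sets $A_j=\{u\ge j\}$ are admissible, and $du=\sum_jd\mathbf 1_{A_j}$. Apply (11) to $A_j^c$ and $A_{j'}$ for $j<j'$. All cross terms in the energy are then nonnegative, so
$$H_V(Y)-H_V(X)\ge\sum_j\Delta(A_j).\tag{12}$$
This is a form of the submodularity that underlies Aubry's noncrossing lemma [19].

Given $\delta>0$, say that $A$ *splits* $a$ if both $A$ and $A^c$ occupy length at least $\delta$ in $[a,a+1]$. An arc free of charges of $X$ contains at most one jump of $\mathbf 1_A$, because downward jumps occur only on $X$. So $\mathbf 1_A$ is constant on one half of any such arc.

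**Lemma 3 (pinning).** For every $\delta>0$ there is $\gamma_0>0$ such that, for large $L$, with probability at least $1-\delta$, every admissible $A$ that splits $a$ has $\Delta(A)\ge\gamma_0$.

*Proof.* Put $P_z=\int_Ab_z$. If $A$ splits $a$, then $c\delta\le P_a\le1-c\delta$. Choose $R$ with $\int_{|y|>R}b\le c\delta/2$.

By Lemma 1, for suitable $\ell$ the arc $[a,a+\ell]$ contains a charge-free arc of length $4R+2$ with probability at least $1-\delta/2$. Then, for some integer $0\le g\le\ell$, the function $\mathbf 1_A$ is constant within distance $R$ of $a+g$. Hence $P_{a+g}$ is within $c\delta/2$ of $0$ or $1$. The function $e=\int_0^gb_{a+z}\,dz$ has derivative $b_a-b_{a+g}$, so
$$|X^A[e]-X[e]|=|P_{a+g}-P_a|\ge c\delta/2.\tag{13}$$

For each of these finitely many functions $e$, let $X^\pm$ be the ground state of $V\pm te$, with $t>0$. Comparing energies gives $X^+[e]\le X[e]\le X^-[e]$, and
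$$X^+[e]-t\le Y[e]\le X^-[e]+t\qquad\text{whenever }H_V(Y)\le H_V(X)+t^2.$$
By (i), the laws of $X^\pm[e]$ are within $C_\ell t$ in total variation of the law of $X[e]$, which is nonnegative with mean $g$. Taking expectations of the ordered variables $\min(X^\pm[e],Q)$, with $Q$ large, shows that $X^-[e]-X^+[e]\to0$ in probability as $t\to0$, uniformly in $L$. For small $t$, with probability at least $1-\delta/2$, inequality (13) is therefore incompatible with $\Delta(A)\le t^2$ for every $g$. ∎

*Proof of Theorem 2(a).* Fix $\delta$, take $\gamma_0$ from Lemma 3, and let $R$ be large. Call $a$ *pinned* if the conclusion of Lemma 3 holds there and $[a+1,a+\ell]$ contains a charge-free arc of length $2R$. For $\ell$ large, the unpinned points have expected measure at most $2\delta L$.

Suppose an admissible $A$ splits $m$ pinned points that are at least $\ell$ apart. We claim that
$$\Delta(A)\ge\gamma_0m/4.\tag{14}$$
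Each of these points is followed by an arc of length $R$ on which $\mathbf 1_A$ is constant. At least $m'\ge m/2$ of these arcs carry the same constant, and we cut the ring there.

If the constant is $0$, the cuts divide $A$ into $m'$ admissible pieces. If it is $1$, they divide $A^c$ into $m'$ pieces with admissible complements. Either way we obtain $m'$ admissible sets, each of which splits a pinned point and so costs at least $\gamma_0$. The shortest path between different pieces crosses a whole cutting arc. By (11) and (1), the cross terms therefore lower the energy by at most
$$Cm'\int_0^\infty\!\!\int_0^\infty(R+y+y')^{-2-\alpha}\,dy\,dy'=C'm'R^{-\alpha}.$$
Choosing $R$ with $C'R^{-\alpha}\le\gamma_0/2$ proves (14).

Now let $H_V(Y)\le H_V(X)+\gamma L$, with $\gamma=\min(1,\delta\gamma_0/(8\ell))$. Let $\mathcal M$ be the set of points split by some level set $A_j$. Take a maximal $\ell$-separated family of pinned points of $\mathcal M$. By (12) and (14), it has at most $4\gamma L/\gamma_0$ members. The pinned part of $\mathcal M$ thus has measure at most $\delta L$. So $|\mathcal M|/L$ is bounded, for all such $Y$ at once, by a random variable of mean at most $3\delta$.

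The inner double integral in $d(X,Y)$ equals
$$2\sum_j|A_j\cap[a,a+1]|\,|A_j^c\cap[a,a+1]|.$$
The number of nonzero terms is at most the number of charges of $X$ and $Y$ in $[a,a+1]$. Each product is at most $\delta$ when $a\notin\mathcal M$. Hölder's inequality and Lemma 2 give
$$d(X,Y)\le4\delta+CZ^{1/(1+\alpha)}(|\mathcal M|/L)^{\alpha/(1+\alpha)}.$$
The right side is small in probability when $\delta$ is small, which proves the statement. ∎

*Proof of Theorem 2(b).* We have $S_k(Y)-S_k(X)=-ikL^{-1}\int e^{iky}u\,dy$. Take the Fourier coefficient in $a$ of $u(a+y)-u(a+y')$, and use $\int_0^1\!\int_0^1|e^{iky}-e^{iky'}|\,dy\,dy'\ge c\min(|k|,1)$. This gives
$$|S_k(Y)-S_k(X)|\le C(1+|k|)\,d(X,Y).\tag{15}$$

Starting from $a$, divide the ring into $m$ equal arcs $J_j$. Let $T$ rotate each arc cyclically by an independent amount $\theta_j$, uniform in $[0,\theta]$. Thus $T$ translates $m$ long pieces by at most $\theta$ and relocates $m$ short pieces. Define
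$$\tilde V(y)=\int F(y-Tz)\,\mathcal W(dz).$$
Since $T$ preserves length, $\tilde V$ has the law of $V$ and is independent of $T$. We claim that, at fixed $m$ and $\theta$,
$$H_{\tilde V}(TX)=H_V(X)+o(L)\quad\text{in probability}.\tag{16}$$

Consider the interaction first. The maximum $M_*$ of $M$ over the $2m$ breakpoints is tight. Order the charges by their distance to the nearest end of their own piece. The $j$th such distance is at least $j/(2mM_*)$. Two charges in different pieces are separated by at least the sum of these distances, both before and after applying $T$.

Pairs within one piece contribute no change. By (1), pairs in two long pieces contribute at most a tight multiple of $\sum_{j,j'\le L}(j+j')^{-1-\alpha}=o(L)$. The short pieces hold at most $m\theta M_*$ charges, and each contributes a tight multiple of $\sum_{j\le L}j^{-\alpha}=o(L)$.

For the potential energy, put $U(y)=\tilde V(Ty)-V(y)$. At distance at least $r$ from the breakpoints,
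$$\operatorname{Var}U+\operatorname{Var}U'\le4\int_{|y|\ge r}(F^2+F'^2)\,dy.$$
The right side tends to zero as $L\to\infty$ and then $r\to\infty$. This follows from Poisson summation when $\sqrt f$ is smooth and compactly supported, and in general by approximation and Parseval's identity. Only $O(mr)$ cells are near breakpoints, so (ii) gives $\mathbb E\sum_c\sup_c|U|^{1+1/\alpha}=o(L)$. Hölder's inequality and Lemma 2 yield $X[U]=o(L)$, proving (16).

The same argument applies to $T^{-1}$ and the ground state $\tilde X$ of $\tilde V$. Combining the two estimates gives $H_{\tilde V}(TX)\le H_{\tilde V}(\tilde X)+o(L)$. By part (a) and (15), $S_k(TX)-S_k(\tilde X)\to0$ in probability, uniformly for $|k|\le k_+$. Since $\tilde X$ has the law of $X$, it remains to bound $S_k(TX)$.

Discard the charges in cells that contain more than $t$ of them. By Lemma 2, their expected fraction is at most $Ct^{-\alpha}$. Let $s_j(k)$ be the contribution to $S_k(X)$ of the remaining charges in $J_j$. Apart from the discarded charges and the short pieces, $S_k(TX)$ equals $\sum_je^{ik\theta_j}s_j(k)$. We have
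$$|s_j(k)|\le2t/m,\qquad\sum_{|k|\le k_+}|s_j(k)|^2\le Ct^2/m.$$
The second bound is Parseval's identity for these charges convolved with the indicator of an interval of length $\min(1,1/k_+)$.

The independent centred phases $\zeta_j=e^{ik\theta_j}-\mathbb Ee^{ik\theta_j}$ therefore satisfy
$$\sum_{|k|\le k_+}\mathbb E\Big|\sum_j\zeta_js_j(k)\Big|^4\le C\,\mathbb E\sum_{|k|\le k_+}\Big(\sum_j|s_j(k)|^2\Big)^2\le\frac{Ct^4}m.$$
Also $|\mathbb Ee^{ik\theta_j}|\le2/(k_-\theta)$ for $|k|\ge k_-$, and $|\sum_js_j(k)|\le1$. Altogether,
$$\limsup_{L\to\infty}\mathbb E\max_{k_-\le|k|\le k_+}|S_k(X)|\le Ct^{-\alpha}+\frac2{k_-\theta}+Ctm^{-1/4}.$$
Let $m\to\infty$, and then $t,\theta\to\infty$. ∎

Let us record what Theorem 1(a) implies for the local AC response, including the band-limited case. A force of frequency $\omega$ on a charge $x$ within unit distance of $a$ produces the displacement $\psi=(D-E)^{-1}\delta_x$. If $\psi$ is $K$-localized at $a$, then $\|\psi\|_2\le2\sum_{|x'-a|\le r}|\psi(x')|$ for a fixed $r$. This sum is tight, by (5) applied to the whole ring. The local spectral weight then obeys
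$$\mu_x^0([E-\eta,E+\eta])\le\eta^2\|\psi\|_2^2\qquad\text{for all }\eta>0.$$
At typical positions and frequencies it is thus $O(\eta^2)$, uniformly in $L$. A band of extended plasmons would give weight of order $\eta$. No such band exists, and so there is no mobility edge.

We conclude that the classical chain has neither a crystalline phase nor a band of extended plasmons at any fixed nonzero disorder. The order and extended modes seen in finite chains cannot persist in the thermodynamic limit. Several questions remain open. Our estimates rely on rare voids and give no realistic value for the length at which order is lost. They do not control the single most extended mode. For strictly band-limited disorder we have proved localization at typical frequencies, but not the mode count of Theorem 1(b), whose proof needs a compactly supported perturbation of the potential. Finally, cutting the system at voids is a one-dimensional device, and our method says nothing about the higher-dimensional part of the question raised in [3].

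---

[1] H. J. Schulz, Phys. Rev. Lett. **71**, 1864 (1993).

[2] S. Akhanjee and J. Rudnick, Phys. Rev. B **75**, 012302 (2007).

[3] S. Akhanjee and J. Rudnick, *Disorder induced transition into a one-dimensional Wigner glass*, arXiv:0706.4462.

[4] A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970); Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[5] H. Fukuyama and P. A. Lee, Phys. Rev. B **17**, 535 (1978).

[6] H. Maurey and T. Giamarchi, arXiv:cond-mat/9408094.

[7] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[8] C. Chalhoub, P. Dario, C. Faipeur, and A. Le Ny, arXiv:2609.18786.

[9] V. Jakšić and S. Molchanov, Rev. Math. Phys. **11**, 103 (1999).

[10] H. Jiang and Y. Shi, *All-disorder localization for the one-dimensional Anderson model with power-law hopping*, arXiv:2611.02724.

[11] M. M. Fogler, Phys. Rev. Lett. **88**, 186402 (2002); V. Gurarie and J. T. Chalker, Phys. Rev. B **68**, 134207 (2003).

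[12] T. Yamamoto, L. I. Glazman, and M. Houzet, arXiv:2012.00305.

[13] B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989).

[14] D. Aldous, Random Struct. Algorithms **18**, 381 (2001).

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

[17] M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, Providence, 2015), Chap. 8.

[18] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[19] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).
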